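\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{res}{Result}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{innerax}{Axiom}
\newenvironment{ax}[1]{\renewcommand\theinnerax{#1}\innerax}{\endinnerax}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\emp}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\rf}{\par\smallskip\noindent}

\title{Mild continuity and block lexicographic preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}\noindent
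Goswami, Mitra and Sen (2022) characterize lexicographic preferences on $\R^n_+$ by four axioms on pairs of attributes: strong monotonicity, mild continuity, inclusion of marginally improved alternatives (IMIA) and nonreversibility under additional attributes (NRAA). We remove IMIA and determine all preferences that satisfy the other three axioms. The attributes split into blocks that are ranked lexicographically. Each block of three or more attributes is additive, except that one of its attributes may have a closed set of levels across which no compensation is possible. We then remove monotonicity as well. When NRAA also covers indifference, it and mild continuity give a complete classification on any product of three or more connected separable spaces in which every attribute matters. Lexicographic preferences and Debreu's additive preferences are the two extreme cases, and the original characterization follows under weaker hypotheses.
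\end{abstract}

\noindent{\bf Keywords:} lexicographic preferences; mild continuity; induced preferences; additive utility; separability

\newpage

\section{Introduction}

An individual who ranks alternatives with several attributes can deal with conflicts among the attributes in two classical ways. She can add up scores, so that a loss in one attribute is offset by a gain in another. Or she can consult the attributes in a fixed order and stop at the first one that discriminates. Both rules are separable: the tradeoff between two attributes is unaffected by the levels of the rest. Many mixtures of the two rules are separable too. A buyer of a car may look first at safety, where she trades off several ratings, and only then at comfort.

The two rules have been axiomatized along different lines. Debreu (1960) derives additive utility from separability and continuity, and Gorman (1968) shows that separability of pairs of attributes is enough. Fishburn (1975) and Petri and Voorneveld (2016) derive lexicographic preferences from axioms that include noncompensation. Goswami, Mitra and Sen (2022), henceforth GMS, bring continuity into the lexicographic theory. Their main theorem states that a complete and transitive preference on $\R^n_+$, $n\ge3$, is lexicographic if and only if its restrictions to the coordinate planes are strong monotone and mildly continuous, satisfy a weak form of noncompensation called IMIA, and obey a separability condition called NRAA.\footnote{Numbered statements of GMS are cited from arXiv:2108.03280, where the main theorem is Theorem 3.}

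Of these four axioms only IMIA is violated by additive preferences. This paper asks what the other three imply by themselves, and then what is left when monotonicity is also given up. Both questions are answered by necessary and sufficient conditions.

\subsection{Use of mild continuity}

Mild continuity asks that a strict preference survive small perturbations whenever the two alternatives differ in every attribute. We show that in a plane this allows only one kind of discontinuity. A strong monotone and mildly continuous preference is described by a continuous function, and it can fail to be continuous only where a level set of that function is vertical or horizontal (Theorem \ref{ttwo}). A vertical level line acts as a barrier: no amount of the second attribute makes up for being on the wrong side of it. The preference is lexicographic when every vertical line is a barrier. With a third attribute, transitivity and NRAA force the barriers of different planes to match, and this leads to the classification.

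\subsection{The results}

Our main result (Theorem \ref{tmain}) describes all preferences that satisfy strong monotonicity, mild continuity and NRAA. There is a unique ordered partition of the attributes into blocks, and earlier blocks have lexicographic priority over later ones. A block of two attributes carries one of the preferences of Theorem \ref{ttwo}. A larger block carries a \emph{graded additive} preference. This is an additive preference in which at most one attribute has barriers, the score of that attribute diverging as a barrier is approached. NRAA leaves some freedom in breaking ties away from the coordinate planes, and the theorem describes this freedom exactly. It disappears if NRAA is required of indifference as well as of strict preference.

Theorem \ref{tgen} dispenses with monotonicity and lets each attribute take values in any connected separable space. No continuity is assumed for single attributes. It turns out that all attributes but one are automatically continuous, and that a discontinuous attribute must be the least important one.

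Theorem \ref{tlex} returns to lexicographic preferences. It strengthens the theorem of GMS by requiring completeness only in the coordinate planes, monotonicity only along the axes, and a strictly weaker condition in place of IMIA. It also gives a version with no monotonicity assumption.

\subsection{Relation to earlier work}

GMS is the closest work. Besides their framework and axioms, we use two of their devices: passing through a third attribute to compare priorities, and lowering an important attribute in small steps while resetting the less important ones. Theorem \ref{ttwo} develops their observation that totally different boundary points of an unhappy set are indifferent. The additive part of our results rests on Debreu (1960), which we use and do not reprove.

Mixtures of priority and compensation have been studied in other settings. Luce (1978) and Fishburn (1980) treat two-attribute models in which tradeoffs occur only for small differences in the dominant attribute. Hausner (1954) and Blume et al.\ (1991) obtain lexicographic expected utility from the mixture structure of lotteries, and Petri (2020) uses a weak continuity axiom in that setting to obtain disjoint supports. Narens (1974) studies non-Archimedean additive measurement. Nakada and Sakamoto (2024) obtain thresholds for anonymous separable welfare orderings. We assume no mixture structure, anonymity or solvability, and we are not aware of an earlier classification under mild continuity.

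Section \ref{frame} sets out the framework. Section \ref{two} treats two attributes and Section \ref{more} contains the main results. Section \ref{disc} examines the axioms. The longer proofs are collected in the Appendix.

\section{The analytical framework}\label{frame}

The set of attributes is $N=\{1,\ldots,n\}$, $n\ge2$. Except in Section \ref{gen}, attribute $i$ takes values in a real interval $X_i$ with non empty interior $X_i^\circ$. Put $X_S=\prod_{i\in S}X_i$ and $X=X_N$, and let $x^S$ be the restriction of $x$ to $S$. Topological notions are relative to these sets. We fix a reference alternative $o\in X$. The setting of GMS is $X=\R^n_+$ with $o=0$.

We write $x>y$ if $x_i>y_i$ for all $i$, $x\ge y$ if $x_i\ge y_i$ for all $i$, and $x\gneq y$ if $x\ge y$ and $x\ne y$. A relation $\succsim$ has strict part $\succ$ and symmetric part $\sim$. It is \emph{strong monotone} if $x\gneq y$ implies $x\succ y$, and \emph{continuous} if $\{(x,y):x\succ y\}$ is open.

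\subsection{Some useful concepts}

\begin{defn}
The \emph{induced preference} $\succsim_S$ on $X_S$ is given by $x^S\succsim_S y^S$ if and only if $(x^S,o^{N\sm S})\succsim(y^S,o^{N\sm S})$. A \emph{pair} is a set $S$ of two attributes, and we write $\succsim_{ij}$ for $\succsim_{\{i,j\}}$.
\end{defn}

Throughout, a \emph{preference} is a reflexive and transitive relation such that $\succsim_S$ is complete for every pair $S$. Completeness on all of $X$ is not assumed.

A preference is \emph{lexicographic} if the attributes can be listed so that $x\succ y$ whenever $x_i>y_i$ at the first attribute $i$ where $x$ and $y$ differ. We write $i\succ^*j$ if $\succsim_{ij}$ is lexicographic with $i$ listed first.

\begin{defn}
Two alternatives are \emph{totally different} if they differ in every attribute. A preference is \emph{mildly continuous} if, whenever $x\succ y$ and $x,y$ are totally different, $x'\succ y'$ holds for all $x'$ near $x$ and all $y'$ near $y$. A preference with two attributes is \emph{regular} if it is strong monotone and mildly continuous.
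\end{defn}

A set is \emph{unhappy} if each alternative outside it is strictly preferred to each alternative in it. Every lower contour set $L(x)=\{y:x\succsim y\}$ of a complete preference is unhappy.

We need two classical results. For the first see also Wakker (1989, Chapter III).

\begin{res}[Debreu 1960]\label{debreu}
{\it Consider a complete, transitive, continuous and strong monotone relation on a product of $m$ open intervals.}
\begin{enumerate}[(i)]
\item {\it If $m\ge3$ and the ranking of two alternatives never depends on the levels of the attributes in which they agree, the relation is represented by $\sum_iv_i(x_i)$ with each $v_i$ continuous and strictly increasing.}
\item {\it If $m\ge2$ and $\sum_iv_i$, $\sum_iw_i$ are two representations of this form, then $w_i=av_i+b_i$ for some $a>0$ and constants $b_i$.}
\end{enumerate}
\end{res}

\begin{res}[Eilenberg 1941, Debreu 1954]\label{eil}
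{\it A complete, transitive and continuous relation on a connected separable space has a continuous utility function.}
\end{res}

\subsection{The axioms}

The following four axioms are those of GMS. Each is imposed on every pair $S=\{i,j\}$.

\begin{ax}{1}$\succsim_S$ is strong monotone.\end{ax}
\begin{ax}{2}$\succsim_S$ is mildly continuous.\end{ax}
\begin{ax}{3}(IMIA) If $A$ is a closed unhappy set of $\succsim_S$ and $x,y\in A$ satisfy $x_i>y_i$ and $y_j>x_j$, then $(x_i,t)\in A$ for some $t\in(x_j,y_j)$.\footnote{GMS include a clause for $y>x$, which holds automatically under Axiom 1.}\end{ax}
\begin{ax}{4}(NRAA) If $x^S\succ_Sy^S$, then $(x^S,z)\succ(y^S,z)$ for all $z\in X_{N\sm S}$.\end{ax}

We also use a weaker form of Axiom 3 (see Section \ref{imia}) and a stronger form of Axiom 4. The latter is the usual separability of pairs.

\begin{ax}{3W}An element of $X_S$ whose lower contour set under $\succsim_S$ is closed is indifferent under $\succsim_S$ only to itself.\end{ax}
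\begin{ax}{4S}Axiom 4 holds, and if $x^S\sim_Sy^S$, then $(x^S,z)\sim(y^S,z)$ for all $z\in X_{N\sm S}$.\end{ax}

\begin{rem}\label{axis}
Under Axioms 1 and 4, $\succsim$ is strong monotone, as one sees by raising one attribute at a time. Next, let $n\ge3$ and assume only Axiom 4. If $(a,o_{-i})\succ(b,o_{-i})$, then $(a,z_{-i})\succ(b,z_{-i})$ for all $z_{-i}$. Indeed, for distinct $i,j,k$, Axiom 4 for $\{i,k\}$ gives $(a,z_j)\succ_{ij}(b,z_j)$, and Axiom 4 for $\{i,j\}$ gives the claim. Under Axiom 4S the same holds for indifference.
\end{rem}

\section{Mildly continuous preferences with two attributes}\label{two}

In this section $X=X_1\times X_2$.

\begin{defn}\label{index}
An \emph{index} is a continuous nondecreasing function $u:X\to\R$ such that $x>y$ implies $u(x)>u(y)$, and each level set of $u$ either lies in a vertical or horizontal line or consists of pairwise totally different points.
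\end{defn}

In particular, no level set of an index contains both a vertical and a horizontal segment of positive length.

\begin{thm}\label{ttwo}
{\it For every regular preference there is an index $u$ such that
\begin{equation}\label{rep}
x\succ y\quad\Longleftrightarrow\quad u(x)>u(y)\ \mbox{ or }\ x\gneq y.
\end{equation}
Conversely, every index defines a regular preference through {\rm(\ref{rep})}.}
\end{thm}
\noindent{\bf Proof} See the Appendix. \qed

\medskip
Fix a regular preference with index $u$. A level $t\in X_1^\circ$ is a \emph{barrier} of attribute $1$ against attribute $2$ if $u(t,\cdot)$ is constant. Let $F_{12}$ be the set of these levels, and define $F_{21}$ symmetrically.

\begin{lem}\label{bar}\leavevmode
\begin{enumerate}[(i)]
\item {\it If $t\in F_{12}$, $x_1\ge t\ge y_1$ and $x_1\ne y_1$, then $u(x)>u(y)$.}
\item {\it If $t\in X_1^\circ\sm F_{12}$, then $u(t,\cdot)$ is strictly increasing. Hence for any $s<s'$ we have $(t-\delta,s')\succ(t+\delta,s)$ for all small $\delta>0$.}
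\item {\it $F_{12}$ is closed in $X_1^\circ$, and at least one of $F_{12},F_{21}$ is empty.}
\item {\it $1\succ^*2$ if and only if $F_{12}=X_1^\circ$.}
\item {\it If the preference is not lexicographic, some alternative has a closed lower contour set and is indifferent to another alternative.}
\end{enumerate}
\end{lem}
\noindent{\bf Proof} See the Appendix. \qed

\begin{lem}\label{interior}
{\it Two regular preferences that agree on $X_1^\circ\times X_2^\circ$ are equal.}
\end{lem}
\noindent{\bf Proof} Otherwise we may name them so that $x\succ y$ and $y\succsim'x$ for some $x,y$. By strong monotonicity neither $x\ge y$ nor $y\ge x$, so say $x_1>y_1$ and $x_2<y_2$. Lowering $x_1$ slightly gives $\tilde x$, totally different from $y$, with $\tilde x\succ y$ and $y\succ'\tilde x$. By mild continuity both rankings persist for nearby interior points, a contradiction. \qed

\section{Preferences with more than two attributes}\label{more}

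\subsection{Graded additive preferences}

\begin{defn}\label{graded}
Let $B\subseteq N$. Take an attribute $h\in B$, a closed proper subset $K$ of $X_h$ (possibly empty) and functions $v_i:X_i\to\R$, $i\in B$, with these properties.
\begin{enumerate}
\item[(G1)] For $j\ne h$, $v_j$ is continuous and strictly increasing.
\item[(G2)] $v_h=0$ on $K$. On each component $I$ of $X_h\sm K$, $v_h$ is continuous and strictly increasing, and $|v_h(t)|\to\infty$ as $t\in I$ tends to an endpoint of $I$ that belongs to $K$.
\end{enumerate}
The \emph{grades} are the single points of $K$ and the components of $X_h\sm K$, ordered from left to right. The associated \emph{graded additive} preference on $X_B$ ranks alternatives first by the grade of $x_h$ and then by $\sum_{i\in B}v_i(x_i)$.
\end{defn}

When $K=\emp$ this is an ordinary continuous additive preference.

\begin{ex}
On $\R^3_+$ let $h=1$ and $v_2(t)=v_3(t)=t$. With $K=\{0\}$ and $v_1=\log$ on $(0,\infty)$, alternatives are ranked by $x_1e^{x_2+x_3}$, except that those with $x_1=0$ are ranked among themselves by $x_2+x_3$. With $K=\{0,1,2,\ldots\}$ and $v_1(t)=-\cot\pi t$ off $K$, all three attributes are traded off while $x_1$ stays strictly between two consecutive integers, but nothing compensates for falling below an integer. Any closed proper subset of $\R_+$, for instance the Cantor set, can serve as $K$.
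\end{ex}

\subsection{Block structures}

\begin{defn}\label{block}
A \emph{block preference} on $X_B$ is the order $\ge$ if $|B|=1$, a regular preference that is not lexicographic if $|B|=2$, and a graded additive preference if $|B|\ge3$. A \emph{block structure} $\B$ is an ordered partition $(B_1,\ldots,B_k)$ of $N$ together with a block preference $R_\ell$ on each $X_{B_\ell}$.

The \emph{block lexicographic preference} $\succsim^\B$ ranks $x$ and $y$ by the first $R_\ell$ that is not indifferent between $x^{B_\ell}$ and $y^{B_\ell}$. It is indifferent if there is no such $\ell$.
\end{defn}

\begin{defn}\label{follow}
A preference $\succsim$ \emph{follows} $\B$ if
\begin{enumerate}
\item[(F1)] $\succsim_S$ equals $\succsim^\B_S$ for every pair $S$, and
\item[(F2)] $x\succ y$ whenever, for some $\ell$, $x$ and $y$ are equal on all blocks before $B_\ell$ and $R_\ell$ strictly prefers $x^{B_\ell}$ to $y^{B_\ell}$.
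\end{enumerate}
\end{defn}

Thus $\succsim$ agrees with $\succsim^\B$, except possibly when the first block on which $x$ and $y$ differ is indifferent between them and $x,y$ do not lie in a common coordinate plane through $o$.

A \emph{move} changes at most two attributes of an alternative. It is \emph{neutral} if the new alternative is indifferent to the old one and \emph{downward} if it is strictly worse. The next lemma shows that a block preference is generated by its moves. Sequences of moves may be empty.

\begin{lem}\label{moves}
{\it Let $R$ be a block preference on $X_B$.}
\begin{enumerate}[(i)]
\item {\it $R$ is strong monotone. For each pair $S\subseteq B$, its ranking of alternatives that agree outside $S$ does not depend on their common levels, and the resulting preference $R_S$ is regular and not lexicographic.}
\item {\it If $R$ is indifferent between $x$ and $y$, finitely many neutral moves lead from $x$ to $y$.}
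\item {\it If $R$ strictly prefers $x$ to $y$, finitely many downward moves lead from $x$ to some $z\gneq y$.}
\end{enumerate}
\end{lem}
\noindent{\bf Proof} See the Appendix. \qed

\medskip
So (F1) says that $\succsim_S=(R_\ell)_S$ for every pair $S\subseteq B_\ell$, and that $i\succ^*j$ whenever $i$ is in an earlier block than $j$.

\begin{lem}\label{lift}
{\it Suppose {\rm(F1)} holds. Then Axioms 1 and 2 hold, Axiom 4 is equivalent to {\rm(F2)}, and Axiom 4S holds if and only if $\succsim$ equals $\succsim^\B$.}
\end{lem}
\noindent{\bf Proof} See the Appendix. \qed

\subsection{The main result}

The next two propositions produce a block structure from the axioms. Under Axioms 1 and 2 we fix an index $u_{ij}$ for each $\succsim_{ij}$, with barrier sets $F_{ij}\subseteq X_i^\circ$ and $F_{ji}\subseteq X_j^\circ$.

\begin{prop}\label{pblocks}
{\it Under Axioms 1, 2 and 4 there is an ordered partition of $N$ such that $i\succ^*j$ if and only if $i$ is in an earlier block than $j$. If $i,j,k$ are distinct attributes of one block, then $F_{ij}=F_{ik}$.}
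\end{prop}
\noindent{\bf Proof} We first show that, for distinct $i,j,k\in N$,
\begin{equation}\label{key}
\mbox{either }\ k\succ^*j\ \mbox{ or }\ F_{ij}\subseteq F_{ik}.
\end{equation}
Suppose both fail, and take $t\in F_{ij}\sm F_{ik}$. By Lemma \ref{bar}(iv) and (ii), there are levels $r<r'$ of $k$ and $s<s'$ of $j$ with $(s',r)\succ_{jk}(s,r')$. By Lemma \ref{bar}(ii), $(t-\delta,r')\succ_{ik}(t+\delta,r)$ for small $\delta>0$. By Lemma \ref{bar}(i), $(t+\delta,s)\succ_{ij}(t-\delta,s')$. List the attributes in the order $i,j,k$ and hold the others fixed. Axiom 4 gives
\[
(t-\delta,s',r)\succ(t-\delta,s,r')\succ(t+\delta,s,r)\succ(t-\delta,s',r),
\]
which contradicts transitivity. This proves (\ref{key}).

By (\ref{key}) and Lemma \ref{bar}(iv), $i\succ^*j$ implies $k\succ^*j$ or $i\succ^*k$. So the asymmetric relation $\succ^*$ is negatively transitive, and it is therefore given by an ordered partition. Within a block, (\ref{key}) gives both $F_{ij}\subseteq F_{ik}$ and $F_{ik}\subseteq F_{ij}$. \qed

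\begin{prop}\label{padd}
{\it Assume Axioms 1, 2 and 4, and let $B$ be a block of Proposition \ref{pblocks} with $|B|\ge3$. There is a graded additive preference $R$ on $X_B$ such that $R_S$ equals $\succsim_S$ for every pair $S\subseteq B$.}
\end{prop}
\noindent{\bf Proof} See the Appendix. \qed

\begin{thm}\label{tmain}
{\it Let $\succsim$ be a preference on a product $X$ of $n\ge2$ intervals.}
\begin{enumerate}[(i)]
\item {\it $\succsim$ satisfies Axioms 1, 2 and 4 if and only if it follows a block structure.}
\item {\it $\succsim$ satisfies Axioms 1, 2 and 4S if and only if it is block lexicographic. In particular, it is then complete.}
\end{enumerate}
{\it In both cases the ordered partition and the block preferences are unique.}
\end{thm}
\noindent{\bf Proof} The `if' parts are contained in Lemma \ref{lift}. For the converses, take the partition of Proposition \ref{pblocks}. Give a singleton block the order $\ge$. Give a block of two attributes its induced preference, which is regular and not lexicographic. Give a larger block the preference of Proposition \ref{padd}. This block structure satisfies (F1), and Lemma \ref{lift} yields the rest.

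For uniqueness, Lemma \ref{moves}(i) shows that (F1) determines the ordered partition and all the preferences $(R_\ell)_S$. By Lemma \ref{moves}(ii)--(iii) and strong monotonicity, these determine every indifference and every strict preference of $R_\ell$. \qed

\subsection{Dispensing with monotonicity}\label{gen}

In this subsection each $X_i$ is an arbitrary connected separable topological space. We replace Axiom 1 by the independence axiom of Fishburn (1975), together with the requirement that every attribute matters.

\begin{ax}{1W}For each $i$ there is a relation $\succsim_i$ on $X_i$, with non empty strict part, such that $(a,z_{-i})\succsim(b,z_{-i})$ if and only if $a\succsim_ib$, for all $a,b$ and $z_{-i}$.\end{ax}

Each $\succsim_i$ is complete and transitive, but it is not assumed to be continuous. In Axiom 2, two elements of $X_S$ now count as totally different if $x_i\not\sim_iy_i$ for both $i\in S$. This can only weaken the axiom, and it makes no difference when the $\succsim_i$ have no ties.

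\begin{defn}
A \emph{generalized block structure} is an ordered partition $(B_1,\ldots,B_k)$ of $N$ with a relation $R_\ell$ on each $X_{B_\ell}$ of the following form. There are continuous nonconstant functions $f_i:X_i\to\R$, $i\in B_\ell$, and $R_\ell$ compares alternatives by applying a block preference on $\prod_{i\in B_\ell}f_i(X_i)$ to the vectors $(f_i(x_i))_{i\in B_\ell}$. There is one exception: if the last block $B_k$ is a singleton, $R_k$ may be any complete and transitive relation with non empty strict part.
\end{defn}

The preference $\succsim^\B$ and conditions (F1)--(F2) are defined as before.

\begin{thm}\label{tgen}
{\it Let $\succsim$ be a preference on a product of $n\ge2$ connected separable spaces that satisfies Axiom 1W.}
\begin{enumerate}[(i)]
\item {\it $\succsim$ satisfies Axioms 2 and 4 if and only if it follows a generalized block structure.}
\item {\it $\succsim$ satisfies Axioms 2 and 4S if and only if it equals $\succsim^\B$ for a generalized block structure $\B$.}
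\end{enumerate}
\end{thm}
\noindent{\bf Proof} See the Appendix. \qed

\medskip
For $n\ge3$, Remark \ref{axis} shows that Axiom 4S already implies the independence in Axiom 1W. So when every attribute matters, part (ii) classifies the preferences that satisfy mild continuity and separability of pairs, with no further axiom.

\subsection{Lexicographic preferences}

\begin{thm}\label{tlex}
{\it Let $\succsim$ be a preference on $\R^n_+$, where $n\ge3$ and $o=0$.}
\begin{enumerate}[(i)]
\item {\it $\succsim$ is lexicographic if and only if it is strictly increasing along each coordinate axis and satisfies Axioms 2, 3W and 4.}
\item {\it $\succsim$ satisfies Axioms 2 and 4 and has no ties between distinct alternatives of a coordinate plane if and only if it is a lexicographic product of linear orders on the attributes, in which every attribute but the least important is ordered by $\ge$ or by $\le$.}
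\end{enumerate}
\end{thm}
\noindent{\bf Proof} (i) A lexicographic preference has no ties, so it satisfies Axiom 3W. It has the other properties by Theorem \ref{tmain}. Conversely, Remark \ref{axis} gives Axiom 1, so $\succsim$ follows a block structure. By Lemmas \ref{moves}(i) and \ref{bar}(v), Axiom 3W forces all blocks to be singletons. Then (F2) says that $\succsim$ is lexicographic.

(ii) The `if' part follows from Theorem \ref{tgen}. Conversely, there are no ties on the axes, so Remark \ref{axis} gives Axiom 1W and $\succsim$ follows a generalized block structure. A block with two or more attributes would produce a tie in a coordinate plane, by Lemmas \ref{moves}(i) and \ref{bar}(v). So all blocks are singletons and each $R_\ell$ is a linear order. Each $f_i$ is then continuous and injective on $\R_+$, hence strictly monotone. Finally, (F2) ranks any two distinct alternatives. \qed

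\section{Discussion on the axioms}\label{disc}

In this section $X=\R^n_+$, $n\ge3$ and $o=0$.

\subsection{The role of IMIA}\label{imia}

Under Axiom 1, IMIA implies Axiom 3W. To see this, suppose $x\sim_Sy$, $x\ne y$ and the lower contour set $L$ of $x$ under $\succsim_S$ is closed. By strong monotonicity we can write $S=\{i,j\}$ with $x_i>y_i$ and $y_j>x_j$. IMIA applied to $L$ gives $x\succsim_S(x_i,t)$ for some $t>x_j$, which contradicts Axiom 1. Hence Theorem \ref{tlex}(i) contains the main theorem of GMS.

The converse implication fails. Rank $\R^2_+$ by $x_1+x_2$ and break ties by $x_1$. This order is strong monotone and has no ties, so it satisfies Axiom 3W. But the closed unhappy set $\{x_1+x_2\le1\}$ violates IMIA.

Theorem \ref{tmain} shows exactly what IMIA contributes. Lexicographic pairs satisfy IMIA (GMS, Lemma 1), and pairs inside a block violate Axiom 3W. So under Axioms 1, 2 and 4, IMIA fails for a pair if and only if the pair lies in a block. In particular, if it fails for $\{i,j\}$ and $\{j,k\}$, it fails for $\{i,k\}$. A little more continuity confines all failures to the bottom of the hierarchy.

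\begin{cor}
{\it Assume Axioms 1, 2 and 4, and suppose $\succsim_S$ is also mildly continuous whenever $|S|=3$. Then every block except possibly the last is a singleton. Hence $\succsim$ is lexicographic as soon as some attribute $k$ satisfies $i\succ^*k$ for all $i\ne k$.}
\end{cor}
\noindent{\bf Proof} Suppose $i,j$ share a block and $k$ is in a later one. By Lemma \ref{bar}(v) there are distinct points $p\sim_{ij}q$, and they are totally different by Axiom 1. On $S=\{i,j,k\}$ we have $(p,1)\succ_S(p,0)\sim_S(q,0)$. But (F2) gives $(q',0)\succ_S(p,1)$ for every $q'\gneq q$. This contradicts mild continuity of $\succsim_S$. \qed

\subsection{Sharpness of the classification}

\begin{ex}{\bf (Blocks of two attributes need not be additive)}
The function $x_1+x_2+\min\{x_1,x_2\}$ defines a block preference on $\R^2_+$. Suppose $v_1+v_2$ represents it, with $v_1(0)=v_2(0)=0$. Since $(t,0)\sim(0,t)$, we have $v_1=v_2=v$. The indifferences $(1,1)\sim(3,0)$, $(3,1)\sim(5,0)$, $(5,1)\sim(7,0)$ and $(3,3)\sim(9,0)$ give $v(7)=4v(1)=v(9)$, which is impossible.
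\end{ex}

\begin{ex}{\bf (Axiom 4 does not determine ties)}
Rank $\R^3_+$ by $x_1+x_2+x_3$ and break ties by $x_1x_2x_3$. This preference follows the structure with a single additive block, so it satisfies Axioms 1, 2 and 4. It violates Axiom 4S, because $(2,0,0)\sim(1,1,0)$ while $(1,1,1)\succ(2,0,1)$. So the two parts of Theorem \ref{tmain} describe different classes.
\end{ex}

\subsection{Robustness of the axioms}

The remaining hypotheses cannot simply be deleted. The lexi-max preference satisfies Axioms 1 and 4S but not Axiom 2 (see GMS, Section 5), so it follows no block structure. Example 1 of GMS satisfies Axioms 1 and 2 but not Axiom 4. The partial order $\ge$ satisfies Axioms 1, 2, 3W and 4S, so completeness in the coordinate planes is needed. Finally, every preference that is indifferent among all alternatives in the coordinate planes satisfies Axioms 2 and 4 vacuously, whatever it does elsewhere. So Axiom 1W cannot be removed from Theorem \ref{tgen}(i).

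\section*{Appendix}

\pf{Proof of Theorem \ref{ttwo}}
Let $u$ be an index. The relation (\ref{rep}) ranks distinct level sets according to $u$. On a level set contained in a vertical or horizontal line it is the strict linear order $\gneq$, and on any other level set it is empty. So it is the strict part of a complete, transitive and strong monotone relation. If $x\succ y$ and $x,y$ are totally different, then $u(x)>u(y)$, and mild continuity follows from the continuity of $u$.

Conversely, let $\succsim$ be regular. After increasing changes of variables we may assume $X_1^\circ=X_2^\circ=(0,1)$. As in the classical construction of a utility function along the diagonal, put
\[
u(x)=\sup\big(\{0\}\cup\{t\in(0,1):x\succ(t,t)\}\big).
\]
Then $u(t,t)=t$, and $x\succsim y$ implies $u(x)\ge u(y)$. Hence $u$ is nondecreasing, and $u(x)>u(y)$ implies $x\succ y$.

\step{Step 1: $u$ is continuous.}
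If $u(x)>c\ge0$, choose $t\in(c,u(x))$ different from $x_1$ and $x_2$. Then $x\succ(t,t)$, and by mild continuity $u\ge t>c$ near $x$. In the same way, if $u(x)<c\le1$, then $u<c$ near $x$.

\step{Step 2: $x>y$ implies $u(x)>u(y)$.}
Otherwise $u$ equals a constant $c$ on the rectangle between $y$ and $x$. Choose interior points $a>b$ of this rectangle with no coordinate equal to $c$. The point $a$ lies between two points of the diagonal, so $0<c<1$. If $a\succ(c,c)$, mild continuity gives $a\succ(t,t)$ for some $t>c$, contrary to $u(a)=c$. Similarly $(c,c)\succ a$ is impossible. So $a\sim(c,c)$, and likewise $b\sim(c,c)$. This contradicts $a\succ b$.

\step{Step 3: if $x\succ y$ and $x,y$ are totally different, then $u(x)>u(y)$.}
Every point of the open segment between $x$ and $y$ is interior and totally different from both. By mild continuity, the conditions $z\succ y$ and $x\succ z$ define non empty relatively open subsets of this segment. They cover it, so by connectedness $x\succ z\succ y$ for some $z$ on it. By mild continuity there are $a>z>b$ with $x\succ a$ and $b\succ y$. By Step 2, $u(x)\ge u(a)>u(b)\ge u(y)$.

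\smallskip
If $x\succ y$ and $x,y$ share a coordinate, then $x\gneq y$ by strong monotonicity. With Step 3 this proves (\ref{rep}).

Finally, suppose a level set contains two distinct points that share a coordinate, say $(t,s)$ and $(t,s')$. It then contains the segment between them. A point $r$ of the level set with $r_1\ne t$ would be totally different from two points of this segment, and indifferent to both by Step 3. This contradicts strong monotonicity. So the level set lies in the line $x_1=t$, and $u$ is an index. \qed

\pf{Proof of Lemma \ref{bar}}
(i) Let $c$ be the value of $u$ on the line $\{t\}\times X_2$. By Definition \ref{index}, $u$ takes the value $c$ nowhere else. So $u(x)\ge c\ge u(y)$, and at least one inequality is strict.

(ii) Suppose $u(t,s)=u(t,s')=c$ with $s<s'$. The level set lies in the line $x_1=t$, so $u\ne c$ on the connected sets $\{x_1<t\}$ and $\{x_1>t\}$. As $u$ is nondecreasing, $u<c$ on the first and $u>c$ on the second. By continuity $u=c$ on the whole line, so $t\in F_{12}$, a contradiction. The last assertion follows from the continuity of $u$.

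(iii) Closedness follows from continuity. If both sets were non empty, some level set would contain a vertical and a horizontal line.

(iv) This follows from (i), (ii) and strong monotonicity.

(v) By (iv) there are $t\in X_1^\circ\sm F_{12}$ and $s\in X_2^\circ\sm F_{21}$. Put $c=u(t,s)$ and take $s'>s$. By (ii), applied to both attributes, $u(t-\delta,s')>c>u(t-\delta,s)$ for small $\delta>0$. So $u(t-\delta,s'')=c$ for some $s''>s$. The level set $\{u=c\}$ therefore consists of pairwise totally different points. By (\ref{rep}) it is an indifference class, and $L(t,s)=\{u\le c\}$ is closed. \qed

\pf{Proof of Lemma \ref{moves}}
The case $|B|=1$ is trivial. If $|B|=2$, parts (i) and (ii) are immediate. In (iii), take $z=x$ if $x\gneq y$. Otherwise $x,y$ are totally different and $x_i>y_i$ for some $i$. By mild continuity, $z$ can be obtained by raising $y_i$ slightly.

Now let $R$ be graded additive. We use the following fact.
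\begin{quote}
$(*)$ If $a$ is in a higher grade than $b$, then for any $M>0$ and $m\ge1$ there are $a>t_0>\cdots>t_m>b$ such that, for each $r$, either $t_{r-1}$ and $t_r$ are in different grades or $v_h(t_{r-1})-v_h(t_r)>M$.
\end{quote}
If $(b,a)\subseteq K$, any decreasing points will do. Otherwise $(b,a)$ meets a component $I$ of $X_h\sm K$. Since $I$ does not contain both $a$ and $b$, it has an endpoint in $K\cap[b,a]$. By (G2), $v_h$ is unbounded on $I\cap(b,a)$, and the points can be chosen there.

(i) Strong monotonicity and independence of the common levels are clear from Definition \ref{graded}. Since $K\ne X_h$, each $R_S$ has a continuous additive representation on some open rectangle. So it has ties and is not lexicographic. If $h\notin S$, then $R_S$ is continuous.

Let $S=\{h,j\}$, write $\succ$ for the strict part of $R_S$, and let $x\succ y$ be totally different. If $x_h$ and $y_h$ have the same grade, this grade is a relatively open interval on which $v_h$ is continuous, so the ranking persists nearby. Otherwise apply $(*)$ to $x_h,y_h$ with $m=1$ and $M=|v_j(x_j)-v_j(y_j)|+1$. For $x'$ near $x$ and $y'$ near $y$ we get $x'\succ(t_0,x_j')\succ(t_1,y_j')\succ y'$.

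(ii)--(iii) Suppose first that $x_h$ and $y_h$ have the same grade, and put $d_i=v_i(x_i)-v_i(y_i)$. If $d_i>0>d_j$, then moving $x_i$ towards $y_i$ and $x_j$ towards $y_j$ can replace $(d_i,d_j)$ by
\[
(d_i+d_j-\eta,\,0)\ \mbox{ if }d_i+d_j>0,\qquad(0,\,d_i+d_j-\eta)\ \mbox{ if }d_i+d_j\le0,
\]
for any small $\eta\ge0$. The move is neutral for $\eta=0$ and downward for $\eta>0$, and it reduces the number of nonzero $d_i$. Repeat until no two $d_i$ have opposite signs. If $\sum d_i=0$, use $\eta=0$ and arrive at $y$. If $\sum d_i>0$, use $\eta>0$ small enough to keep the sum positive and arrive at some $z\gneq y$.

If $x_h$ has a higher grade than $y_h$, apply $(*)$ with $m=|B|-1$ and $M>\max_{j\ne h}|v_j(x_j)-v_j(y_j)|$. First lower $x_h$ to $t_0$. Then at step $r$ lower it to $t_r$ while giving the $r$th of the other attributes its level in $y$. These moves are downward and end at $(t_m,y_{-h})\gneq y$. \qed

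\pf{Proof of Lemma \ref{lift}}
By (F1) and Lemma \ref{moves}(i), each $\succsim_S$ is regular, so Axioms 1 and 2 hold.

Assume Axiom 4, and let $x,y,\ell$ be as in (F2). By Lemma \ref{moves}(iii) and Axiom 4, replacing $x^{B_\ell}$ by a suitable $z\gneq y^{B_\ell}$ does not improve $x$. Choose $i\in B_\ell$ with $z_i>y_i$, and lower the other attributes of $B_\ell$ to their levels in $y$. Let $j_1,\ldots,j_m$ be the attributes of the later blocks. Lower attribute $i$ from $z_i$ to $y_i$ in $m$ strictly decreasing steps, giving $j_r$ its level in $y$ at step $r$. If $m=0$, use a single step. Each step is downward, by $i\succ^*j_r$ and Axiom 4, and the last one ends at $y$. So $x\succ y$.

Conversely, assume (F2), and let $x^S\succ_Sy^S$ and $z\in X_{N\sm S}$. By (F1) and Lemma \ref{moves}(i), the first block on which $(x^S,z)$ and $(y^S,z)$ differ strictly prefers the former. So (F2) gives Axiom 4.

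By Lemma \ref{moves}(i), $\succsim^\B$ satisfies Axiom 4S. Conversely, assume Axiom 4S. By Lemma \ref{moves}(ii), replacing $x^{B_\ell}$ by an element indifferent to it under $R_\ell$ yields an alternative indifferent to $x$. So $x\sim^\B y$ implies $x\sim y$. If $x\succ^\B y$, make these replacements on the blocks before the deciding one and apply (F2) to get $x\succ y$. Since $\succsim^\B$ is complete, the two relations are equal. \qed

\bigskip
\noindent{\bf Additivity between barriers} The proof of Proposition \ref{padd} needs the following lemma. Result \ref{debreu} cannot be applied directly to $\succsim$, which may be discontinuous, incomplete and not separable. We apply it to an auxiliary relation.

\begin{lem}\label{box}
{\it Assume Axioms 1, 2 and 4. Let $|B|=m\ge3$, and let $J_i\subseteq X_i^\circ$, $i\in B$, be non empty open intervals with $J_i\cap F_{ij}=\emp$ for all distinct $i,j\in B$. Then there are continuous strictly increasing functions $v_i:J_i\to\R$ such that $v_i+v_j$ represents $\succsim_{ij}$ on $J_i\times J_j$ for all distinct $i,j\in B$.}
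\end{lem}
\noindent{\bf Proof} By Lemma \ref{bar}(ii), the continuous function $u_{ij}$ is strictly increasing in each variable on $J_i\times J_j$. By (\ref{rep}) it represents $\succsim_{ij}$ there. Hold the attributes outside $B$ fixed and regard $\succ$ as a relation on $Q=\prod_{i\in B}J_i$. All points below belong to $Q$.

An \emph{exchange} replaces two coordinates $(x_i,x_j)$ by a pair indifferent to them under $\succsim_{ij}$. Write $x\approx y$ if finitely many exchanges lead from $x$ to $y$. This is an equivalence relation. Write
\[
x\rhd y\quad\mbox{if}\quad x>x'\succ y'>y\ \mbox{ for some }x',y'.
\]
The relation $\rhd$ is open. Since $\succsim$ is strong monotone, $\rhd$ is transitive and irreflexive.

\step{(a) $x\gneq y$ implies $x\rhd y$.}
Let $x_i>y_i$, and let $j_1,\ldots,j_{m-1}$ be the other attributes. Choose $x_i>t_0>\cdots>t_{m-1}>y_i$. By continuity of the indices, there is $\delta>0$ such that
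\[
(t_{r-1},x_{j_r}-\delta)\succ_{ij_r}(t_r,y_{j_r}+\delta)\qquad(r=1,\ldots,m-1).
\]
Let $x'_i=t_0$ and $y'_i=t_{m-1}$, and for $j\ne i$ let $x'_j=x_j-\delta$ and $y'_j=y_j+\delta$. Applying Axiom 4 $m-1$ times gives $x>x'\succ y'>y$.

\step{(b) $w\approx x\rhd y\approx z$ implies $w\rhd z$.}
Let $x>x'\succ y'>y$, and suppose $z$ comes from $y$ by one exchange in $\{i,j\}$. Then $(y'_i,y'_j)\succ_{ij}(z_i,z_j)$, so $(y'_i,y'_j)\succ_{ij}(z_i+\delta,z_j+\delta)$ for small $\delta>0$. Substituting the last pair into $y'$ gives $z'$ with $y'\succ z'>z$. Hence $x\rhd z$. An exchange on the left is handled symmetrically, and (b) follows by induction.

\step{(c) For any $x,y$ there is $x'\approx x$ with $x'\ge y$ or $y\ge x'$.}
Suppose $x_i>y_i$ and $x_j<y_j$. Along the broken line from $(y_i,x_j)$ through $(y_i,y_j)$ to $(x_i,y_j)$, the index $u_{ij}$ passes from below $u_{ij}(x_i,x_j)$ to above it. So one exchange makes $x$ agree with $y$ in $i$ or in $j$. Repeating this proves (c). The procedure neither changes nor depends on the coordinates in which $x$ and $y$ already agree.

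\smallskip
By (a)--(c), one of $x\rhd y$, $x\approx y$, $y\rhd x$ holds. By (b) and the transitivity and irreflexivity of $\rhd$, only one holds. So the union $\unrhd$ of $\rhd$ and $\approx$ is complete, transitive, continuous and strong monotone.

The comparison of $x$ and $y$ under $\unrhd$ is decided by whether the procedure in (c) ends with $x'\gneq y$, $x'=y$ or $y\gneq x'$. It therefore does not depend on their common coordinates. If $x$ and $y$ agree outside $\{i,j\}$, then $(x'_i,x'_j)\sim_{ij}(x_i,x_j)$, so the comparison is the one made by $\succsim_{ij}$. Result \ref{debreu}(i), applied to $\unrhd$, completes the proof. \qed

\pf{Proof of Proposition \ref{padd}}
For $i\in B$ let $F_i$ be the common value of the sets $F_{ij}$, $j\in B\sm\{i\}$, and let $G_i=X_i^\circ\sm F_i$. By Lemma \ref{bar}(iii)--(iv), each $G_i$ is open and non empty, and there is $h\in B$ such that $F_j=\emp$ for all $j\ne h$.

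\step{Step 1: scores in the interior.}
For each component $I$ of $G_h$, apply Lemma \ref{box} with $J_h=I$ and $J_j=X_j^\circ$ for $j\ne h$. Call the resulting functions $v_i^I$. For distinct $j,k\ne h$, the sum $v_j^I+v_k^I$ represents $\succsim_{jk}$ on $X_j^\circ\times X_k^\circ$, whatever $I$ is. By Result \ref{debreu}(ii), the families $(v_j^I)_{j\ne h}$ for two components differ by one positive factor and by additive constants.

After rescaling each family $(v_i^I)_{i\in B}$ and adding constants, we may thus assume that $v_j^I=v_j$ does not depend on $I$ for $j\ne h$. Put $v_h=v_h^I$ on $I$. Now for all distinct $i,j\in B$, the sum $v_i+v_j$ represents $\succsim_{ij}$ on $I\times J$ whenever $I$ and $J$ are components of $G_i$ and $G_j$.

Call $e\in X_i$ a \emph{pole} of $i$ if it is an endpoint of a component $I$ of $G_i$ and $|v_i(t)|\to\infty$ as $t\to e$ within $I$.

\step{Step 2: $v_h$ diverges on a component $I$ of $G_h$ at each endpoint that lies in $F_h$.}
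Let $e\in F_h$ be the right endpoint of $I$; the other case is symmetric. Fix $j\ne h$ and $s<s'$ in $X_j^\circ$. For $r\in I$, Lemma \ref{bar}(i) gives $u_{hj}(e,s)>u_{hj}(r,s')$. By continuity $(r',s)\succ_{hj}(r,s')$ for some $r'\in I$, that is,
\[
v_h(r')>v_h(r)+v_j(s')-v_j(s).
\]
Iterating shows that the increasing function $v_h$ is unbounded above on $I$.

\step{Step 3: at most one attribute has a pole.}
Suppose $i$ has a pole $e$, approached within $I$, and $j\ne i$ has a pole $e'$, approached within $J$. Write $u=u_{ij}$ and take $s<s'$ in $J$.

Say $e$ is the left endpoint of $I$. For any $r\in I$ we have $(r,s)\succ_{ij}(r',s')$ for all $r'\in I$ close to $e$, because $v_i(r')\to-\infty$. Letting $r'\to e$ and then $r\to e$ gives $u(e,s)\ge u(e,s')$. If $e$ is the right endpoint, the same inequality follows from $(r',s)\succ_{ij}(r,s')$.

So $u$ is constant on $\{e\}\times J$, and likewise on $I\times\{e'\}$. By continuity both constants equal $u(e,e')$. A level set of $u$ thus contains a vertical and a horizontal segment, which is impossible.

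\step{Step 4: extension to the boundary.}
If $F_h\ne\emp$, each component of $G_h$ has an endpoint in $F_h$, so $h$ has a pole by Step 2. If $F_h=\emp$, we are free to choose $h$ anew. In either case, by Step 3, we may assume that no $j\ne h$ has a pole. Then each such $v_j$ extends to a function on $X_j$ satisfying (G1).

Let $K$ consist of the closure of $F_h$ in $X_h$ and the poles of $h$. Then $K\cap X_h^\circ=F_h$, and $K$ is a closed proper subset of $X_h$. An endpoint of $X_h$ that lies in $X_h\sm K$ is adjacent to a component of $G_h$ and is not a pole, so $v_h$ extends continuously to it. Put $v_h=0$ on $K$.

To check (G2), let $e\in K$ be an endpoint of a component of $X_h\sm K$. If $e$ is interior, Step 2 applies. If $e$ is an endpoint of $X_h$, it is not in the closure of $F_h$, so it is a pole, approached within that component.

Let $R$ be the resulting graded additive preference. For each pair $S\subseteq B$, the preferences $R_S$ and $\succsim_S$ agree at interior points. This is Step 1 if $h\notin S$ or if the two levels of $h$ lie in one component of $G_h$. It is strong monotonicity if the two levels are equal. In the remaining case the closed interval between them meets $F_h$, and Lemma \ref{bar}(i) applies. Both preferences are regular, so they are equal by Lemma \ref{interior}. \qed

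\pf{Proof of Theorem \ref{tgen}}
Suppose $\succsim$ follows a generalized block structure. By (F1), $f_i$ represents $\succsim_i$ for every attribute other than the exceptional one. For a pair inside a block, Axiom 2 follows from Lemma \ref{moves}(i) and the continuity of the $f_i$. For a pair that meets two blocks, totally different points are ranked by the continuous function $f_i$ of the earlier attribute, so Axiom 2 holds again. Axiom 4 follows from (F2) as in Lemma \ref{lift}, after Axiom 1W is used to replace indifferent levels by equal ones. Also $\succsim^\B$ follows $\B$ and satisfies Axiom 4S. This proves the `if' parts.

Now assume Axioms 1W, 2 and 4. Call $(a,b)$ \emph{critical} for $i$ if $a\succ_ib$ and every neighborhood of $(a,b)$ contains some $(a',b')$ with $b'\succsim_ia'$. Thus $\succsim_i$ is discontinuous exactly when there is such a point.

\step{Step 1: at most one $\succsim_i$ is discontinuous.}
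Suppose $(a_i,b_i)$ and $(a_j,b_j)$ are critical for $i\ne j$. Then $(a_i,a_j)\succ_{ij}(b_i,b_j)$, and these points are totally different. But by Axiom 1W there are points arbitrarily near them with $(b'_i,b'_j)\succsim_{ij}(a'_i,a'_j)$. This contradicts Axiom 2.

\step{Step 2: reduction to intervals.}
For each continuous $\succsim_i$, take a continuous utility function $f_i$ from Result \ref{eil}. Its range is an interval with non empty interior. By Axiom 1W and transitivity, $\succsim$ depends on $x_i$ only through $f_i(x_i)$. So we can replace $X_i$ by $f_i(X_i)$ and $o_i$ by $f_i(o_i)$. The reduced preference is strictly increasing in each reduced attribute. It inherits Axioms 1W and 4, and Axiom 4S if that holds.

It also inherits Axiom 2. Let $p\succ_Sq$ be totally different points of a reduced plane. For a reduced attribute $i\in S$, the open set $\{f_i<p_i\}$ is either empty or, by connectedness, not closed. So we can choose $x_i$ with $f_i(x_i)=p_i$ that lies in the closure of this set unless $p_i=\min f_i$. Similarly, choose $y_i$ with $f_i(y_i)=q_i$ that lies in the closure of $\{f_i>q_i\}$ unless $q_i=\max f_i$. For an unreduced attribute put $x_i=p_i$ and $y_i=q_i$.

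Axiom 2 gives neighborhoods $\prod_{i\in S} U_i$ of $x$ and $\prod_{i\in S} V_i$ of $y$ on which the strict preference persists. For reduced $i$, the levels that are at least some element of $f_i(U_i)$ form a neighborhood of $p_i$, and the levels that are at most some element of $f_i(V_i)$ form a neighborhood of $q_i$. By monotonicity, the strict preference holds on these neighborhoods, as required.

If every $\succsim_i$ is continuous, Theorem \ref{tmain} applies to the reduced preference and the proof is complete. Otherwise let $\succsim_n$ be the discontinuous one, and let $(a,b)$ be critical for $n$.

\step{Step 3: attribute $n$ is the least important.}
Fix $i\ne n$, and write $\succsim$ for the reduced preference on $f_i(X_i)\times X_n$. First,
\begin{equation}\label{inf}
(s',b)\succ(s,a)\quad\mbox{whenever }s'>s.
\end{equation}
Otherwise $(s,a)\succ(s'',b)$ for $s<s''<s'$. Axiom 2 would then give $(s,a')\succ(s'',b')$ for some $b'\succsim_na'$, contrary to Axiom 1W.

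Let $s$ be an interior level of $i$ and let $r>s$. Put
\[
C=\{c\in X_n:(r,c)\succ(s,b)\},\qquad D=\{c\in X_n:(s,a)\succ(r,c)\}.
\]
These sets cover $X_n$, because $(s,a)\succ(s,b)$.

Let $c\in D$. By (\ref{inf}) we have $b\succ_nc$, so $(s,a)$ and $(r,c)$ are totally different. Axiom 2 shows that $c$ is interior to $D$ and that $(s-\delta,a)\succ(r,c)$ for small $\delta>0$. By (\ref{inf}), $(s,b)\succ(s-\delta,a)$, so $c\notin C$. Thus $D$ is open and disjoint from $C$.

Let $c\in C$. If $c\not\sim_nb$, Axiom 2 shows that $c$ is interior to $C$. If $c\sim_nb$, then $(r,c)\succ(s,a)$ by (\ref{inf}), and these points are totally different. So $(r,c')\succ(s,a)\succ(s,b)$ for all $c'$ near $c$. Thus $C$ is open too.

Since $b\in C$ and $X_n$ is connected, $C=X_n$. That is, $(r,c)\succ(s,b)$ for all $r>s$ and all $c$. Reversing the preference and the order of attribute $i$, and interchanging $a$ and $b$, gives $(s,a)\succ(r,c)$ for all $r<s$ and all $c$. Given any levels $r<r'$, choose $r<s<s'<r'$. Then for all $c,c'\in X_n$,
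\[
(r',c')\succ(s',b)\succ(s,a)\succ(r,c).
\]
So this plane is ranked first by attribute $i$ and then by $\succsim_n$.

\step{Step 4: conclusion.}
Apply Theorem \ref{tmain} to the reduced preference induced on $N\sm\{n\}$; if $n=2$, take the single block $\{1\}$. Append $\{n\}$ as the last block, with the relation $\succsim_n$. By Step 3, (F1) holds.

The proof of Lemma \ref{lift} now gives (F2), and under Axiom 4S it gives equality with $\succsim^\B$. Indeed, when an earlier block decides, that proof only resets attribute $n$ while lowering a more important attribute, which is a downward move by Step 3 and Axiom 4. Alternatives that differ only in attribute $n$ are ranked by Axiom 1W. Composing the block preferences with the functions $f_i$ gives the required generalized block structure. \qed

\section*{References}

\rf Blume L, Brandenburger A, Dekel E (1991) Lexicographic probabilities and choice under uncertainty. {\it Econometrica} 59(1):61-79.

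\rf Debreu G (1954) Representation of a preference ordering by a numerical function. Thrall R, Coombs C, Davis R eds. {\it Decision Processes} (Wiley, New York), 159-165.

\rf Debreu G (1960) Topological methods in cardinal utility theory. Arrow KJ, Karlin S, Suppes P eds. {\it Mathematical Methods in the Social Sciences, 1959} (Stanford University Press), 16-26.

\rf Eilenberg S (1941) Ordered topological spaces. {\it American Journal of Mathematics} 63(1):39-45.

\rf Fishburn PC (1975) Axioms for lexicographic preferences. {\it Review of Economic Studies} 42(3):415-419.

\rf Fishburn PC (1980) Lexicographic additive differences. {\it Journal of Mathematical Psychology} 21(3):191-218.

\rf Gorman WM (1968) The structure of utility functions. {\it Review of Economic Studies} 35(4):367-390.

\rf Goswami MP, Mitra M, Sen D (2022) A characterization of lexicographic preferences. {\it Decision Analysis} 19(2):170-187. arXiv:2108.03280.

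\rf Hausner M (1954) Multidimensional utilities. Thrall R, Coombs C, Davis R eds. {\it Decision Processes} (Wiley, New York), 167-180.

\rf Luce RD (1978) Lexicographic tradeoff structures. {\it Theory and Decision} 9(2):187-193.

\rf Nakada S, Sakamoto N (2024) The multi-threshold generalized sufficientarianism and level-oligarchy. RCNE Discussion Paper No.\ 13, Hitotsubashi University.

\rf Narens L (1974) Minimal conditions for additive conjoint measurement and qualitative probability. {\it Journal of Mathematical Psychology} 11:404-430.

\rf Petri H (2020) Lexicographic probabilities and robustness. {\it Games and Economic Behavior} 122:426-439.

\rf Petri H, Voorneveld M (2016) Characterizing lexicographic preferences. {\it Journal of Mathematical Economics} 63:54-61.

\rf Wakker PP (1989) {\it Additive Representations of Preferences: A New Foundation of Decision Analysis.} Kluwer Academic Publishers.

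\end{document}
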